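\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\ricc}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\lipc}{\operatorname{Lip}_c(M)}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\laess}{\lambda_{1}^{\operatorname{ess}}}

\theoremstyle{plain}
\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{lemma}[theorem]{\textbf{Lemma}}
\newtheorem{proposition}[theorem]{\textbf{Proposition}}
\newtheorem{cor}[theorem]{\textbf{Corollary}}
\numberwithin{equation}{section}

\title[The Poisson equation without curvature bounds]
{The Poisson equation on complete manifolds\\ without curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
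We solve the Poisson equation by a Green potential on manifolds with positive essential spectrum, with no assumption on the curvature. The decay required of the source depends only on the spectrum and on the growth of the volume, and we prove that it is optimal. We also give a curvature-free criterion for the solution to be bounded, and show that it is bounded under the curvature hypotheses previously known to give only existence. The existence result follows from a capacity criterion valid on every non-parabolic manifold.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a connected, complete, non-compact Riemannian manifold of dimension $n\geq2$. We consider the Poisson equation
$$
-\Delta u=f
$$
with a locally H\"older continuous source $f$. When $M$ is non-parabolic, with minimal positive Green's function $G$, the natural solution is the potential
\begin{equation}\label{pot}
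u(x)=\int_M G(x,y)f(y)\,dy .
\end{equation}
We ask when this integral converges absolutely and when it is bounded. For $f\geq0$ these properties are equivalent to the existence of a solution which is, respectively, bounded from below or bounded. (Solutions with no control at infinity are always available from Malgrange's approximation theory \cite{mal}.)

Fix $p\in M$ and write $r=\dist(p,\cdot)$, $B_R=B_R(p)$ and
$$
V(R)=\vol(B_R),\qquad \lambda(R)=\lambda_1(M\setminus \overline B_R).
$$
As $R\to\infty$, $\lambda(R)$ increases to the bottom $\laess(M)$ of the essential spectrum. Throughout, $\zeta$ is a positive, continuous, non-decreasing function on $[0,\infty)$, and series start from a sufficiently large index.

Strichartz \cite{str} treated sources in $L^q$, $1<q<\infty$, when $\lambda_1(M)>0$. Ni--Shi--Tam \cite{nst} obtained sharp results when $\ricc\geq0$. If $\lambda_1(M)>0$ and the Ricci curvature is bounded from below, Munteanu--Sesum \cite{ms} proved that \eqref{pot} converges for $|f|\leq C(1+r)^{-\alpha}$, $\alpha>1$. Munteanu--Sung--Wang \cite{msw} showed that $u$ is then bounded, and that $|u|\leq C(1+r)^{1-\alpha}$ if the volumes of unit balls are bounded away from zero. In \cite{msw2} they extended this to a weighted Poincar\'e inequality with weight $\rho$, assuming $\ricc\geq-C\rho$ and some regularity of $\rho$.

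Our starting point is the theorem of Catino--Monticelli--Punzo \cite{cmp}. Suppose that
\begin{equation}\label{ric}
\ricc\geq-(n-1)K(R)\ \text{ in }B_R\quad\text{for all }R>0,
\end{equation}
with $K\geq1$ non-decreasing, and put $\theta(R)=R\sqrt{K(R)}$. (Their $K$ is a particular function satisfying \eqref{ric} up to a constant factor.) They prove existence when $\laess(M)>0$, $|f|\leq1/\zeta(r)$ and
\begin{equation}\label{old}
\sum_j\frac{\theta(j+1)-\theta(j)}{\lambda(j-1)\,\zeta(j-1)}<\infty .
\end{equation}
Their method does not control $u$ at infinity. In \cite{cmp2} they extended the result to weighted Poincar\'e inequalities at infinity, again under a condition expressed through a lower bound for the Ricci curvature.

We show that the curvature can be removed. Fix $q>2$ with $(n-2)q\leq2n$, and let $S(R)$ be the least constant $S\geq1$ such that
$$
\|v\|_{L^q(B_R)}^2\leq S\int_M|\nabla v|^2\qquad\text{for all }v\in C_c^\infty(M).
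$$
It is finite on every non-parabolic manifold. Our main result is the following.

\begin{theorem}\label{main}
Let $(M,g)$ be non-parabolic with $\laess(M)>0$, and let $f$ be locally H\"older continuous with $|f|\leq1/\zeta(r)$.
\begin{itemize}
\item[(i)] If
\begin{equation}\label{new}
\sum_j\frac{\log V(j+1)-\log V(j)}{\lambda(j-1)\,\zeta(j-1)}<\infty,
\end{equation}
then \eqref{pot} converges absolutely and is a classical solution of $-\Delta u=f$.
\item[(ii)] If \eqref{new} holds with the product $VS$ in place of $V$, then \eqref{pot} is a bounded classical solution.
\item[(iii)] The same is true if \eqref{ric} holds and
$$
\sum_j\frac{\sqrt{K(j+1)}}{\lambda(j-1)\,\zeta(j-1)}<\infty .
$$
\end{itemize}
In cases (ii) and (iii), $u(x_k)\to0$ along every sequence such that $G(p,x_k)\to0$.
\end{theorem}

Volume comparison gives $\log V\leq C\theta$, so \eqref{old} implies \eqref{new} by summation by parts. The converse fails, since the curvature can be arbitrarily negative on a manifold of exponential volume growth. Moreover $\theta(j+1)-\theta(j)\geq\sqrt{K(j+1)}$. Hence, by (iii), the potential is bounded under the very hypotheses of \cite{cmp}. The last assertion cannot be improved: if $f\geq0$ and $f\not\equiv0$, Harnack's inequality gives $u\geq c\,G(p,\cdot)$ near infinity. On parabolic manifolds $\zeta$ plays no role; that case is covered by Theorem \ref{general} below.

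The decay of $u$ can be quantified (see Theorem \ref{decay}). For instance, we have

\begin{cor}\label{power}
Let $(M,g)$ be non-parabolic with $\laess(M)>0$. Assume that $\ricc\geq-C(1+r)^\gamma$ and that $f$ is locally H\"older continuous with $|f|\leq C(1+r)^{-\alpha}$, where $\gamma\geq0$ and $\alpha>1+\frac\gamma2$. Then
$$
|u(x)|\leq C\Big(1+\log^+\frac1{G(p,x)}\Big)^{1-\frac{2\alpha}{2+\gamma}} .
$$
\end{cor}

If $\gamma=0$ and unit balls do not collapse, then $G(p,\cdot)$ decays exponentially by \cite{lw} and the mean value inequality, and we recover the rate of \cite{msw}.

In \cite{cmp} sharpness is tested on model manifolds where $\lambda(R)$ is comparable with $K(R)$, and the critical exponent there is $1-\frac\gamma2$. This leaves open whether $1+\frac\gamma2$ is needed in general. The next result shows that it is, and treats the whole range between these two cases.

\begin{theorem}\label{optimal}
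Let $n\geq2$.
\begin{itemize}
\item[(a)] Let $1\leq L\leq K$ be continuous non-decreasing functions on $[0,\infty)$ such that $K(s+1)/K(s)$ and $L(s+1)/L(s)$ are bounded. There is a complete $n$-manifold with $\lambda_1(M)>0$,
$$
|\mathrm{Sec}|\leq CK(r),\quad \log V(R)\leq C\int_0^R\sqrt K,\quad\lambda(R)\geq\frac{L(R)}C\qquad(R\geq1),
$$
on which the potential of $1/\zeta(r)$ diverges for every $\zeta$ such that
\begin{equation}\label{div}
\int_0^\infty\frac{\sqrt{K(s)}}{L(s)\zeta(s)}\,ds=\infty .
\end{equation}
\item[(b)] For every $\zeta$ there is a complete $n$-manifold with $\lambda_1(M)>0$ and at most exponential volume growth on which the potential of $1/\zeta(r)$ is not bounded.
\end{itemize}
\end{theorem}

If the integral in \eqref{div} is finite, then \eqref{new} holds on every manifold satisfying the bounds for $V$ and $\lambda$ in (a). Thus parts (i) and (iii) of Theorem \ref{main} are optimal for all such pairs $K,L$. By (b), the factor $S$ cannot be dropped from part (ii), however fast $f$ decays.

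On an individual manifold we have the following two-sided estimate.

\begin{theorem}\label{twosided}
Let $(M,g)$ be non-parabolic, and let $F$ be a compact set, possibly empty, with $\lambda_1(M\setminus F)>0$. There is a constant $C$ such that, for all large $R$,
$$
\frac{(R-C)^2}{\log V(R)+C}\leq\int_{B_R}G(p,y)\,dy\leq\frac{\log V(R)}{4\lambda_1(M\setminus F)}+C .
$$
\end{theorem}

On $\HH^n$ all three terms equal $\frac R{n-1}+O(1)$, so both bounds are sharp up to an additive constant. They are analogues of the inequalities between spectrum, entropy, drift and volume growth on covers of compact manifolds (see \cite{led} and the references there).

\begin{cor}\label{iff}
Let $(M,g)$ be non-parabolic, with $\laess(M)>0$ and at most exponential volume growth. Then the potential of $1/\zeta(r)$ converges if and only if $\int_0^\infty ds/\zeta(s)<\infty$.
\end{cor}

For faster volume growth we do not claim that \eqref{new} is necessary on each single manifold.

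Finally, the spectral assumption can be removed as well. For a compact set $F$, let $\capa(F)$ be its capacity, and let $\Lambda_f(F)\in[0,\infty]$ be the best constant in
$$
\int_M|f|\,v^2\leq\Lambda_f(F)\int_M|\nabla v|^2,\qquad v\in C_c^\infty(M\setminus F).
$$

\begin{theorem}\label{general}
Let $f$ be locally H\"older continuous.
\begin{itemize}
\item[(i)] Let $M$ be non-parabolic. Let $F_j$ be compact sets with $\capa(F_j)\leq e^{\vartheta_j}$, where $\vartheta_j$ is non-decreasing and unbounded. If
\begin{equation}\label{gen}
\sum_j(\vartheta_{j+1}-\vartheta_j)\,\Lambda_f(F_j)<\infty,
\end{equation}
then \eqref{pot} converges absolutely and is a classical solution.
\item[(ii)] Let $M$ be parabolic, and let $G$ be its Li--Tam Green's function. If $\Lambda_f(F)<\infty$ for some compact $F$, then $\int_M\big(G(x,y)-G(p,y)\big)f(y)\,dy$ converges absolutely and is a classical solution.
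\end{itemize}
\end{theorem}

This contains the existence statements of \cite[Theorems 1.1 and 1.2]{cmp2}. Indeed, in the notation of that paper $\Lambda_f(\overline B_j)\leq\sup_{M\setminus B_j}|f/\rho_j|$, and $\capa(\overline B_j)\leq Ce^{C\omega(j)}$ by \cite[Lemma 4.1]{cmp2} and \eqref{capG} below. The completeness of the metrics $\rho_jg$, required in \cite[Theorem 1.1]{cmp2}, is not needed.

Testing a Poincar\'e inequality with functions of $G$ goes back to Li--Wang \cite{lw} and Munteanu--Sesum \cite{ms}, and estimating level sets through their capacity is Maz'ya's method \cite{maz}. In \cite{ms,cmp,cmp2} the curvature serves to locate the level sets of $G$ by a gradient estimate. Our observation is that they need not be located. The part of $\{G>t\}$ near a compact set $F$ costs only a multiple of $\capa(F)$, and this error is integrable at $t=0$ if $F$ is chosen with $\capa(F)\leq t^{-1/2}$.

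Section \ref{sec-prel} fixes the notation. Section \ref{sec-est} contains the estimates for the Green's function, including Theorem \ref{twosided} and Corollary \ref{iff}. Theorems \ref{general} and \ref{main} and Corollary \ref{power} are proved in Section \ref{sec-proofs}, and Theorem \ref{optimal} in Section \ref{sec-ex}.

\section{Preliminaries}\label{sec-prel}

We refer to \cite{gri} for the basic potential theory of manifolds. The letters $c,C$ denote positive constants which may change from line to line. Let $\lipc$ be the space of compactly supported Lipschitz functions, and put $\EE(v)=\int_M|\nabla v|^2$. For $F$ compact,
$$
\capa(F)=\inf\{\EE(h):\ h\in\lipc,\ 0\leq h\leq1,\ h=1\text{ on }F\}.
$$
By approximation, the inequality defining $\Lambda_f(F)$ holds for every $v\in\lipc$ vanishing on $F$. The function $h=\min\{1,(j-r)_+\}$ and the definition of $\lambda$ give
\begin{equation}\label{balls}
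\capa(\overline B_{j-1})\leq V(j),\qquad
\Lambda_f(\overline B_{j-1})\leq\frac1{\lambda(j-1)\zeta(j-1)}\quad\text{if }|f|\leq\frac1{\zeta(r)} .
\end{equation}

In the rest of this section and in the next one, $M$ is non-parabolic; in particular its volume is infinite. Write $G_x=G(x,\cdot)$. For a smooth bounded domain $D\ni x$, let $G_x^D$ be the Dirichlet Green's function of $D$, extended by zero. Along an exhaustion, $G_x^D$ increases to $G_x$ and converges in $C^1_{\rm loc}(M\setminus\{x\})$. By the maximum principle, for every ball $B$ centered at $x$,
\begin{equation}\label{maxp}
G_x\leq\max_{\partial B}G_x\quad\text{in }M\setminus B,\qquad G_x\geq\min_{\partial B}G_x\quad\text{in }B .
\end{equation}
The flux of $\nabla G_x^D$ through each regular level set is $1$. Hence, by the co-area formula,
\begin{equation}\label{coarea}
\int_D\psi(G_x^D)\,|\nabla G_x^D|^2=\int_0^\infty\psi(t)\,dt
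\end{equation}
for every Borel function $\psi\geq0$. We shall often use the two elements of $\lipc$
$$
v_t=\min\{1,G_x^D/t\},\qquad w_t=\min\{1,(2G_x^D/t-1)_+\}.
$$
Both equal $1$ on $\{G_x^D>t\}$, and $w_t=0$ on $\{G_x\leq t/2\}$. By \eqref{coarea}, $\EE(v_t)=1/t$ and $\EE(w_t)=2/t$. Taking $x=p$, $t<\min_FG_p$ and $D$ large, we get
\begin{equation}\label{capG}
\capa(F)\leq1/\min_FG_p .
\end{equation}

For every compact $F$ we have
\begin{equation}\label{local}
\int_Fv^2\leq C_F\,\EE(v),\qquad v\in\lipc .
\end{equation}
Indeed, if $0\leq\psi\in C_c^\infty(M)$ equals $1$ on $F$ and $w$ is its potential, then $\int(\psi/w)v^2=\int\langle\nabla w,\nabla(v^2/w)\rangle\leq\EE(v)$. Together with the local Sobolev inequality, \eqref{local} shows that $S(R)<\infty$.

\begin{lemma}\label{global}
If $f$ is locally bounded and $\Lambda_f(F)<\infty$ for some compact $F$, then $\Lambda_*:=\Lambda_f(\emptyset)<\infty$.
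\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(M)$ equal to $1$ on $F$. By \eqref{local}, applied on the support of $\chi$,
$$
\int_M|f|v^2\leq2\int_M|f|\chi^2v^2+2\Lambda_f(F)\,\EE\big((1-\chi)v\big)\leq C\,\EE(v). \qedhere
$$
\end{proof}

\section{Green's function estimates}\label{sec-est}

\subsection{Integral estimates on level sets}

Let $f$ be locally bounded with $\Lambda_*<\infty$, and note that $\Lambda_f(F)\leq\Lambda_*$ for all $F$. Put
$$
\mu_x(t)=\int_{\{G_x>t\}}|f|,\qquad\text{so that}\qquad\int_MG_x|f|=\int_0^\infty\mu_x(t)\,dt .
$$

\begin{lemma}\label{level}
For all $x\in M$, $t>0$ and compact sets $F$:
\begin{itemize}
\item[(i)] $\mu_x(t)\leq\Lambda_*/t$ and $\int_t^\infty\mu_x<\infty$;
\item[(ii)] $\mu_x(t)\leq2\Lambda_f(F)/t$, provided that $G_x\leq t/2$ on $F$;
\item[(iii)] $\mu_x(t)\leq4\Lambda_f(F)/t+6\Lambda_*\capa(F)$;
\item[(iv)] if $f$ is bounded, then for every $j\geq1$
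$$
\mu_x(t)\leq\frac{4\Lambda_f(\overline B_{j-1})}t+\big(2\Lambda_*+\sup|f|\big)\vol\big(B_j\cap\{G_x>t/2\}\big).
$$
\end{itemize}
\end{lemma}

\begin{proof}
By monotone convergence, to bound $\mu_x(t)$ it suffices to bound $\int_{\{G^D_x>t\}}|f|$ uniformly in $D$. Testing with $v_t$ gives the first part of (i), and testing with $w_t$ gives (ii). If $b=\max_{\partial B_1(x)}G_x$, then \eqref{maxp} gives $\int_b^\infty\mu_x\leq\int_{B_1(x)}G_x|f|<\infty$. This completes (i).

For (iii), let $h$ be admissible for $\capa(F)$. Then $(v_t-h)_+$ vanishes on $F$ and $v_t\leq(v_t-h)_++h$. Therefore
$$
\int_M|f|v_t^2\leq2\Lambda_f(F)\,\EE(v_t-h)+2\Lambda_*\EE(h)\leq\frac{4\Lambda_f(F)}t+6\Lambda_*\EE(h),
$$
and we take the infimum over $h$.

For (iv), let $\eta=\min\{1,(r-j+1)_+\}$ and $\nu=\vol(B_j\cap\{G_x>t/2\})$. Then $\eta w_t$ vanishes on $\overline B_{j-1}$ and $\EE(\eta w_t)\leq4/t+2\nu$. Since $\eta=1$ outside $B_j$,
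$$
\int_{\{G_x^D>t\}}|f|\leq\int_M|f|\eta^2w_t^2+\nu\sup|f|\leq\Lambda_f(\overline B_{j-1})\Big(\frac4t+2\nu\Big)+\nu\sup|f| . \qedhere
$$
\end{proof}

\begin{proposition}\label{small}
Let $F_j,\vartheta_j$ be as in Theorem \ref{general}. For every $x\in M$,
\begin{equation}\label{majsmall}
\mu_x(t)\leq\frac{4\Lambda_f(F_j)}t+\frac{6\Lambda_*}{\sqrt t}\qquad\text{if }e^{-2\vartheta_{j+1}}<t\leq e^{-2\vartheta_j}.
\end{equation}
Consequently, for every $m$,
$$
\int_0^{e^{-2\vartheta_m}}\mu_x(t)\,dt\leq8\sum_{j\geq m}(\vartheta_{j+1}-\vartheta_j)\Lambda_f(F_j)+12\Lambda_*e^{-\vartheta_m}.
$$
\end{proposition}

\begin{proof}
In the range considered, $\capa(F_j)\leq e^{\vartheta_j}\leq t^{-1/2}$. Apply Lemma \ref{level} (iii) and integrate.
\end{proof}

\subsection{Integral estimates on balls}

\begin{proof}[Proof of Theorem \ref{twosided}]
We write $G$ for $G_p$ and assume $V(R)>1$.

\emph{Upper bound.} Choose $b\in(0,1]$ with $G>2b$ on $F$, and let $a=b/V(R)$. Lemmas \ref{global} and \ref{level} (i), applied with $f=1$, show that $\int_{\{G>b\}}G<\infty$. Also $\int_{B_R\cap\{G<a\}}G\leq1$. For the remaining region define
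$$
\phi(t)=\frac t{\sqrt a}\ \text{ on }[0,a],\qquad \phi(t)=\sqrt t\ \text{ on }[a,b],\qquad \phi(t)=\frac{(2b-t)_+}{\sqrt b}\ \text{ on }[b,\infty).
$$
For large $D$ the function $\phi(G_p^D)$ vanishes on $F$, and by \eqref{coarea} its energy is $2+\frac14\log(b/a)$. By Fatou's lemma,
$$
\lambda_1(M\setminus F)\int_{\{a\leq G\leq b\}}G\leq2+\frac14\log V(R).
$$
Adding the three contributions gives the upper bound.

\emph{Lower bound.} Now choose $b\geq1$ with $\{G\geq b\}\subset B_1$, and let $a=1/V(R)$. By \eqref{coarea} and Fatou's lemma,
$$
\int_{\{G<a\}}|\nabla G|^2\leq a,\qquad\int_{\{a<G<b\}}\frac{|\nabla G|^2}G\leq\log\frac ba .
$$
Test $-\Delta G=\delta_p$ with $(R-r)_+$. Since $\nabla G$ is locally integrable and vanishes almost everywhere on $\{G=a\}$, the Cauchy--Schwarz inequality gives
$$
R\leq\int_{B_R}|\nabla G|\leq\int_{B_1}|\nabla G|+1+\Big(\log\big(bV(R)\big)\int_{B_R}G\Big)^{1/2}. \qedhere
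$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
By Theorem \ref{twosided}, $cR-C\leq\int_{B_R}G_p\leq CR+C$ for all $R\in[0,\infty]$. For $0<s<1/\zeta(0)$ the set $\{1/\zeta(r)>s\}$ is a ball $B_{R_s}$ with $R_s\leq\infty$. The claim follows from
$$
\int_M\frac{G_p}{\zeta(r)}=\int_0^{1/\zeta(0)}\Big(\int_{B_{R_s}}G_p\Big)ds,\qquad\int_0^\infty\frac{ds}{\zeta(s)}=\int_0^{1/\zeta(0)}R_s\,ds,
$$
since, by Harnack's inequality, convergence of the potential at $p$ is equivalent to convergence everywhere.
\end{proof}

\subsection{Pointwise estimates}

This subsection is needed only for Theorem \ref{main} (iii) and for the decay rates. Call a positive $1$-Lipschitz function $\ell$ a \emph{curvature scale} if
$$
\ricc\geq-(n-1)\ell(x)^{-2}\quad\text{in }B_{\ell(x)}(x),\ \text{ for every }x\in M.
$$
Let $d(x)$ be the distance from $p$ to $x$ in the metric $\ell^{-2}g$. Since $\ell\leq\ell(p)+r$, the sets $\Omega_j=\{d\leq j\}$ are compact and $d$-minimizing paths exist. The Cheng--Yau gradient estimate \cite{cy} states that a positive harmonic function $h$ on a ball $B_s(y)$ where $\ricc\geq-(n-1)s^{-2}$ satisfies $|\nabla\log h|(y)\leq C_n/s$. Thus
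\begin{equation}\label{cy}
|\nabla\log G_x|(y)\leq\frac{C_n}{\min\{\ell(y),\dist(x,y)\}} .
\end{equation}

\begin{lemma}\label{pointwise}
There are constants $A\geq1$ and $C$ with the following properties.
\begin{itemize}
\item[(i)] $G_p\geq e^{-A(d+1)}$ in $M$, and $\capa(\Omega_j)\leq e^{A(j+1)}$.
\end{itemize}
Let $d(x)\geq3$, $J=\lfloor d(x)\rfloor-1$, $a=G(p,x)$, $B=B_{\ell(x)/4}(x)$ and $b=\max_{\partial B}G_x$. Then
\begin{itemize}
\item[(ii)] $G_x\leq ae^{Aj}$ on $\Omega_j$ for $0\leq j\leq J$, and $b\leq Cae^{AJ}$;
\item[(iii)] $\int_B(G_x-b)_+\leq C\ell(x)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
For any $x\in M$ put $s=\ell(x)/4$. If $y\notin B_s(x)$, then $\ell(y)\leq5\dist(x,y)$. So \eqref{cy} gives
\begin{equation}\label{cy2}
|\nabla\log G_x|\leq A/\ell\quad\text{in }M\setminus B_s(x),
\end{equation}
for any $A\geq5C_n$.

(i) Apply \eqref{cy2} with $x=p$ along a $d$-minimizing path from $p$, after its last exit from $B_{\ell(p)/4}(p)$. With \eqref{maxp} this gives $G_p\geq ce^{-Ad}$. Enlarge $A$ and use \eqref{capG}.

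(ii) On $\overline B$ we have $\ell\geq3s$, hence $d\geq d(x)-\frac13>J$. Thus $d$-minimizing paths from $p$ to points of $\Omega_J$ avoid $B$, and \eqref{cy2} gives the first claim. Following a $d$-minimizing path from $p$ to $x$ until it meets $\partial B$, we also get $\min_{\partial B}G_x\leq ae^{Ad(x)}$.

It remains to see that $G_x(y)\leq CG_x(z)$ for $y,z\in\partial B$. We use the argument of \cite[Lemma 3.1]{msw2}, noting that $\ell\geq2s$ in $B_{2s}(x)$. If $\dist(y,z)\leq s/2$, integrate \eqref{cy} along a minimal geodesic from $y$ to $z$. Otherwise, let $w$ lie on a minimal geodesic from $x$ to $z$. Then
$$
\dist(y,w)\geq s-\dist(x,w)=\dist(w,z)\geq\dist(y,z)-\dist(y,w),
$$
so $\dist(y,w)\geq s/4$. By \eqref{cy} for $G_y$, the values $G(y,x)$ and $G(y,z)$ are comparable. Exchanging $y$ and $z$, so are $G(z,x)$ and $G(z,y)$. The claim follows from the symmetry of $G$.

(iii) Choose $z$ with $\dist(x,z)=2s$ and let $\sigma=\dist(z,\cdot)$. In $B$ we have $s\leq\sigma\leq3s$, and minimal geodesics from $z$ to $B$ stay in $B_{4s}(x)$. By Laplacian comparison, $\Delta\sigma\leq2(n-1)/s$ weakly in $B$. Hence $\psi=1-e^{-2n\sigma/s}$ satisfies
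$$
0\leq\psi\leq1,\qquad-\Delta\psi\geq4ne^{-6n}s^{-2}\quad\text{weakly in }B.
$$
If $b'>b$ is a regular value of $G_x$, then $D=\{G_x>b'\}$ is a smooth domain compactly contained in $B$, and $G_x^D=(G_x-b')_+$. So $\int_B(G_x-b')_+$ is the value at $x$ of the solution of $-\Delta w=1$ in $D$, $w=0$ on $\partial D$. By comparison, $w\leq Cs^2\psi$. Let $b'\downarrow b$.
\end{proof}

\section{Proofs of Theorems \ref{general} and \ref{main}}\label{sec-proofs}

\begin{proof}[Proof of Theorem \ref{general}]
{\bf Case 1:} \emph{$M$ non-parabolic.} By \eqref{gen}, some $\Lambda_f(F_j)$ is finite, so $\Lambda_*<\infty$ by Lemma \ref{global}. Proposition \ref{small} and Lemma \ref{level} (i) show that $\int_MG_x|f|<\infty$ for every $x$.

Given $R$, take $\chi\in C_c^\infty(M)$ equal to $1$ on $B_{2R}$. The potential of $\chi f$ is a classical solution with source $\chi f$, by local elliptic theory. The potential of $(1-\chi)f$ is harmonic in $B_R$, since by Harnack's inequality the integral converges there uniformly. Hence $-\Delta u=f$ in $B_R$.

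\smallskip
\noindent{\bf Case 2:} \emph{$M$ parabolic.} We first check that $f\in L^1(M)$, a known fact (cf.\ \cite[Theorem 3.1]{kp}). Compact sets have zero capacity, so there are $h_k\in\lipc$ with $h_k=1$ on $B_k$ and $\EE(h_k)\leq1$. Fix $\chi\in C_c^\infty(M)$ equal to $1$ on $F$. For large $k$,
$$
\int_{B_k}|f|(1-\chi)^2\leq\Lambda_f(F)\,\EE(h_k-\chi)\leq C,
$$
which proves the claim. The Green's function of Li--Tam \cite{lt} satisfies, for every $R$,
$$
\sup_{x\in B_R}\ \sup_{y\in M\setminus B_{2R}}|G(x,y)-G(p,y)|<\infty
$$
(see also the introduction of \cite{msw}). So the integral in (ii) converges absolutely, and its part over $M\setminus B_{2R}$ converges uniformly in $B_R$. We conclude as in Case 1.
\end{proof}

\begin{theorem}\label{decay}
Let $M$ be non-parabolic, let $\ell$ be a curvature scale, and let $f$ be locally H\"older continuous with $\sum_j\Lambda_f(\Omega_j)<\infty$. Then \eqref{pot} is a classical solution and, whenever $d(x)\geq3$,
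$$
|u(x)|\leq C\Big(e^{-m}+\sum_{j\geq m}\Lambda_f(\Omega_j)+\ell(x)^2\sup_{B_{\ell(x)/4}(x)}|f|\Big),
$$
where $m=m(x)=\big\lfloor\frac1{4A}\log^+\frac1{G(p,x)}\big\rfloor$ and $A$ is as in Lemma \ref{pointwise}.
\end{theorem}

\begin{proof}
By Lemma \ref{pointwise} (i), Theorem \ref{general} applies with $F_j=\Omega_j$ and $\vartheta_j=A(j+1)$. We keep the notation of that lemma; its part (i) also gives $m\leq(d(x)+1)/4\leq J$. We split $\int_0^\infty\mu_x$ at $t_0=2ae^{Am}$ and at $b$.

If $a\leq1$, then $a\leq e^{-4Am}$. If $a>1$, then $m=0$ and $a\leq C$ by \eqref{maxp}. In both cases $t_0\leq Ce^{-2\vartheta_m}$. Since $\mu_x$ is non-increasing, Proposition \ref{small} gives
$$
\int_0^{t_0}\mu_x\leq C\int_0^{e^{-2\vartheta_m}}\mu_x\leq C\Big(e^{-m}+\sum_{j\geq m}\Lambda_f(\Omega_j)\Big).
$$
By Lemmas \ref{level} (ii) and \ref{pointwise} (ii), $\mu_x(t)\leq2\Lambda_f(\Omega_j)/t$ for $t\geq2ae^{Aj}$ and $j\leq J$. Since $b\leq Cae^{AJ}$, the interval $[t_0,b]$, if non-empty, contributes at most $C\sum_{j=m}^J\Lambda_f(\Omega_j)$. Finally, by \eqref{maxp} and Lemma \ref{pointwise} (iii),
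$$
\int_b^\infty\mu_x=\int_B(G_x-b)_+|f|\leq C\ell(x)^2\sup_B|f| . \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $F_j=\overline B_{j-1}$ and $\Lambda_j=\Lambda_f(F_j)$.

(i) By \eqref{balls}, Theorem \ref{general} applies with $\vartheta_j=\log V(j)$.

(ii) Now take $\vartheta_j=\log\big(V(j)S(j)\big)$. Then \eqref{gen} holds, so $u$ is a classical solution and $\Lambda_j\to0$. Applying the Sobolev inequality to $v_{t/2}$ and letting $D$ exhaust $M$, we get
$$
\vol\big(B_j\cap\{G_x>t/2\}\big)\leq\big(2S(j)/t\big)^{q/2}.
$$
Let $\beta=2q/(q-2)$. If $j$ is large and $t\geq e^{\beta\vartheta_j}$, then $S(j)\leq t^{1/\beta}$. Hence Lemma \ref{level} (iv) gives
\begin{equation}\label{majlarge}
\mu_x(t)\leq\frac{4\Lambda_j}t+Ct^{-(q+2)/4}\qquad\text{if }e^{\beta\vartheta_j}\leq t<e^{\beta\vartheta_{j+1}} .
\end{equation}
Use \eqref{majsmall} for small $t$, \eqref{majlarge} for large $t$, and $\mu_x(t)\leq\Lambda_*/t$ in between. By \eqref{gen} and $q>2$, this bounds $\mu_x$ by an integrable function of $t$ which does not depend on $x$. So $u$ is bounded.

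If $G(p,x_k)\to0$, then $x_k$ leaves every compact set, and $G_{x_k}\to0$ locally uniformly by Harnack's inequality. For fixed $t$, Lemma \ref{level} (ii) gives $\limsup_k\mu_{x_k}(t)\leq2\Lambda_j/t$ for every $j$. Thus $\mu_{x_k}(t)\to0$, and $u(x_k)\to0$ by dominated convergence.

(iii) Define
$$
\ell(x)=\sup\big\{s\in(0,1]:\ \ricc\geq-(n-1)s^{-2}\text{ in }B_s(x)\big\}.
$$
The supremum is attained. If $s$ is admissible at $x$, then $s-\dist(x,y)$, when positive, is admissible at $y$. So $\ell$ is a curvature scale. By \eqref{ric}, $\ell\geq K(j)^{-1/2}$ on $\overline B_{j-1}$. Integrating along minimal geodesics from $p$, we find
\begin{equation}\label{dist}
\overline B_{j-1}\subset\{d\leq\tau_j\},\qquad\tau_j=\sum_{i=2}^j\sqrt{K(i)} .
\end{equation}
Therefore, by \eqref{balls},
$$
\int_{\tau_j}^{\tau_{j+1}}\Lambda_f(\{d\leq\tau\})\,d\tau\leq\frac{\sqrt{K(j+1)}}{\lambda(j-1)\zeta(j-1)} .
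$$
The integrand is non-increasing, so $\sum_j\Lambda_f(\Omega_j)<\infty$. Since $\ell$ and $f$ are bounded, Theorem \ref{decay} shows that $u$ is a bounded solution.

If $G(p,x_k)\to0$, then $m(x_k)\to\infty$ and $r(x_k)\to\infty$. Cheng's eigenvalue comparison \cite{cheng} gives $\lambda(r(x)-1)\leq\lambda_1(B_{\ell(x)/4}(x))\leq C\ell(x)^{-2}$. Hence the last term in Theorem \ref{decay} is at most $C/(\lambda\zeta)(r(x)-1)$. This tends to zero because the series in (iii) converges, and so $u(x_k)\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{power}]
Take $\ell$ as above. By \eqref{dist}, $d\leq C(1+r)^{1+\gamma/2}$. Hence $|f|\leq C(1+d)^{-\delta}$ with $\delta=2\alpha/(2+\gamma)>1$. Lemma \ref{global} with $f=1$ gives $\lambda_1(M)>0$, so $\Lambda_f(\Omega_j)\leq C(1+j)^{-\delta}$. Since $m(x)\leq d(x)-1$, Theorem \ref{decay} gives $|u(x)|\leq C(1+m(x))^{1-\delta}$ for $d(x)\geq3$. On the compact set $\Omega_3$ the claim follows from the continuity of $u$.
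\end{proof}

\section{Optimality of the assumptions}\label{sec-ex}

The examples are conformal deformations of one surface. Take a closed orientable surface of genus two with a smooth metric containing a closed topological disc $U$ of the following shape:
\begin{itemize}
\item a collar of $\partial U$ in $U$ is a flat cylinder of length $1$ and circumference $1$;
\item beyond this collar, $U$ contains a flat disc $\{|z|\leq2\}$.
\end{itemize}
Let $(N,g_0)$ be the universal cover. Denote by $U_i\supset D_i$ the lifts of the two discs, and by $x_i$ the center of $D_i$. Fix $p\notin\bigcup U_i$ and put $t=\dist_{g_0}(p,\cdot)$.

The surface $(N,g_0)$ is bi-Lipschitz equivalent to $\HH^2$. So $\lambda_1(N,g_0)>0$, and its area growth is exponential. It has bounded geometry, and every point lies within a fixed distance $R_0$ of some $x_i$. Moreover:
\begin{itemize}
\item[$(*)$] a $g_0$-minimizing geodesic from $p$ which meets $D_i$ stays in $U_i$ afterwards.
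\end{itemize}
Otherwise it would contain an arc of length at least $2$ with both ends on $\partial U_i$, a circle of length $1$.

For a metric $g=Wg_0$, the Dirichlet integral and the Green's function are those of $g_0$, while the area element is $W\,dV_0$.

It suffices to prove Theorem \ref{optimal} for $n=2$. For $n>2$ one takes the product with a flat torus. This changes $r$ by a bounded amount and preserves the stated bounds. The integral of the Green's function over a torus fiber is the Green's function of the surface. So the conclusions follow from the two-dimensional ones for $\zeta(\cdot+C)$, which satisfies \eqref{div} if $\zeta$ does.

\begin{proof}[Proof of Theorem \ref{optimal} (a)]
{\bf Step 1:} \emph{the metric.} Let $s(\tau)$ be the inverse function of $s\mapsto\int_0^s\sqrt K$, extended linearly to $\tau<0$. Then $s'=K(s)^{-1/2}$ for $\tau\geq0$. Thus $s'$ is non-increasing, $s'\leq1$ and $s'(\tau)\leq Cs'(\tau+1)$.

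Let $k(x,y)\geq0$ be a smooth kernel on $N$, invariant under deck transformations, supported in $\{\dist_{g_0}(x,y)<1\}$, with $\int k(x,y)\,dV_0(y)=1$. Put
$$
\phi(x)=\int_Nk(x,y)\log s'(t(y))\,dV_0(y).
$$
The oscillation of $\log s'(t)$ on unit balls is bounded, hence
$$
s'(t+1)\leq e^\phi\leq s'(t-1),\qquad|\Delta_0\phi|\leq C .
$$
In particular $e^{2\phi}$ is comparable with $1/K(s(t))$.

Fix a smooth function $h(z)\in[0,1]$, equal to $0$ for $|z|\leq1$ and to $1$ near $|z|=2$. Let $s_i=s(t(x_i))$ and $\varepsilon_i=\sqrt{L(s_i)/K(s_i)}\leq1$. Define $H=\varepsilon_i+(1-\varepsilon_i)h$ on $D_i$ and $H=1$ elsewhere, and set
$$
g=Wg_0,\qquad W=e^{2\phi}H^{-2}.
$$
Writing $D_i'=\{|z|\leq1\}\subset D_i$, we have
\begin{equation}\label{W}
W\leq\frac C{L(s(t))}\leq C\quad\text{in }N,\qquad W\geq\frac c{L(s_i)}\quad\text{in }D_i' .
\end{equation}

\smallskip
\noindent{\bf Step 2:} \emph{the geometry.} We claim that the $g$-distance $r$ from $p$ satisfies
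\begin{equation}\label{rs}
s(t)-1\leq r\leq s(t)+C .
\end{equation}
Since $H\leq1$, every path from $p$ to $x$ has length at least $\int_0^{t(x)}s'(\tau+1)\,d\tau\geq s(t(x))-1$. Conversely, follow a $g_0$-minimizing geodesic from $p$ to $x$. Until it meets some $D_i$, its $g$-length is at most $\int_0^{t(x)}s'(\tau-1)\,d\tau\leq s(t(x))+1$. By $(*)$ and \eqref{W}, the rest has bounded $g$-length. This proves \eqref{rs}, and in particular $g$ is complete.

If $\kappa_0$ is the Gauss curvature of $g_0$, that of $g$ is
$$
\kappa=e^{-2\phi}\big(H^2(\kappa_0-\Delta_0\phi)+H\Delta_0H-|\nabla H|_0^2\big).
$$
The bracket is bounded, so $|\kappa|\leq CK(r)$ by \eqref{rs}. Next, $B_R\subset\{t<\int_0^{R+1}\sqrt K\}$ and $W\leq C$, which gives the bound for $V(R)$. By \eqref{W} and \eqref{rs}, $W\leq C/L(R)$ outside $B_R$. Since $\lambda_1(N,g_0)>0$, we conclude that $\lambda_1(N,g)>0$ and $\lambda(R)\geq L(R)/C$.

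\smallskip
\noindent{\bf Step 3:} \emph{divergence.} Write $G=G_p$. The gradient estimate on $(N,g_0)$ gives $|\nabla\log G|_0\leq C$ on $\{t\geq1\}$. Test $-\Delta_0G=\delta_p$ with $\min\{1,(T+1-t)_+\}$. For $T\geq T_0$, with $T_0$ large, we obtain
$$
1\leq\int_{\{T<t<T+1\}}|\nabla G|_0\,dV_0\leq C\int_{\{T<t<T+1\}}G\,dV_0\leq C\sum_{i\in I(T)}\int_{D_i'}G\,dV_0,
$$
where $I(T)=\{i:|t(x_i)-T|\leq R_0+1\}$. In the last step we covered the annulus by $g_0$-balls of radius $R_0$ about the points $x_i$ and used the gradient estimate again.

For $i\in I(T)$ we have $W\geq c/L(s(T))$ and $r\leq s(T)+C$ in $D_i'$. Therefore
$$
\frac1{L(s(T))\,\zeta(s(T)+C)}\leq C\sum_{i\in I(T)}\int_{D_i'}\frac G{\zeta(r)}\,W\,dV_0 .
$$
Each $i$ belongs to $I(T)$ only for $T$ in an interval of length $2R_0+2$. Integrating in $T$, with $dT=\sqrt{K(s)}\,ds$, we get
$$
\int_{s(T_0)}^\infty\frac{\sqrt{K(s)}}{L(s)\zeta(s+C)}\,ds\leq C\int_N\frac G{\zeta(r)}\,dV_g .
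$$
Since $K(s)\geq cK(s+C)$ and $L(s)\leq L(s+C)$, the left-hand side is infinite by \eqref{div}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal} (b)]
Let $\rho(z)=(|z|\log|z|)^{-2}$, so that $\rho>1$ for $0<|z|<1$. Given $\delta_i\in(0,\frac14)$, choose a cut-off function $0\leq\chi_i\leq1$, compactly supported in $\{|z|<\frac12,\ \operatorname{Re}z>0\}$ and equal to $1$ on the sector $\{\delta_i\leq|z|\leq\frac14,\ |\arg z|\leq\frac\pi4\}$. Put $W=1+\chi_i(\rho-1)$ on $D_i$ and $W=1$ elsewhere, and let $g=Wg_0$. The constants below do not depend on the $\delta_i$.

Leray's inequality states that $\int\rho v^2\leq4\int|\nabla v|^2$ for $v$ compactly supported in the unit disc of the plane. Applying it in each $D_i$ after a cut-off, we get
$$
\int_Nv^2W\,dV_0\leq C\int_N\big(|\nabla v|_0^2+v^2\big)\,dV_0\leq C\,\EE(v).
$$
So $\lambda_1(N,g)>0$.

The $g$-areas of the $D_i$ are uniformly bounded, because $\rho$ is integrable near $0$. Each circle $|z|=\sigma\leq\frac12$ has $g$-length at most $2\pi/\log2$ and meets the half-disc $\{\operatorname{Re}z\leq0\}$, where $W=1$. Hence the $g$-diameters of the $U_i$ are uniformly bounded too. By $(*)$ and $W\geq1$, we have $t\leq r\leq t+C$. Thus $g$ is complete and has at most exponential volume growth.

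Finally, $G(x_i,z)\geq\frac1{2\pi}\log\frac1{|z|}$ in $D_i'$. Integrating over the sector,
$$
\int_N\frac{G(x_i,y)}{\zeta(r(y))}\,dV_g(y)\geq\frac1{4\,\zeta(t(x_i)+C)}\int_{\delta_i}^{1/4}\frac{d\sigma}{\sigma\log(1/\sigma)} .
$$
The last integral diverges as $\delta_i\to0$, so we can choose $\delta_i$ to make the right-hand side larger than $i$.
\end{proof}

\end{document}
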